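\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\MME}{\mu_{\mathrm{MME}}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tf}{\widetilde f}
\newcommand{\tg}{\widetilde g}
\newcommand{\tp}{\widetilde\pi}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Disconnected fibers create entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
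Let $g$ be a surface homeomorphism, and let $\pi$ be a semiconjugacy,
homotopic to the identity, from $g$ to a pseudo-Anosov map $f$. We show by
counting arcs that a single disconnected fiber of $\pi$ forces
$\htop(g)>\htop(f)$. This gives a short proof of the theorem of Carrasco,
Rodriguez-Hertz, Rodriguez-Hertz and Ures that the fibers of Handel's
semiconjugacy are cellular, and removes its $C^\infty$ hypothesis.

Their second theorem, that the measure of maximal entropy of $f$ has a unique
lift and that $\pi$ is an isomorphism for it, is then deduced for $C^r$
diffeomorphisms, $r>1$, from Ruelle's inequality and the stable manifold
theorem.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov homeomorphism $f$ of a closed surface $M$ imposes part of its
dynamics on every map in its isotopy class. This paper is about the maps in
the class that have no more entropy than $f$.

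On the torus, $f$ is a linear Anosov map, and Franks \cite{Franks} showed that
any homeomorphism $g$ isotopic to $f$ admits a \emph{semiconjugacy} to $f$: a
continuous surjection $\pi\colon M\to M$ with $\pi g=f\pi$. In higher genus
there may be no such map. One always has $\htop(g)\ge\htop(f)$
\cite[Expos\'e~10]{FLP}, and Handel \cite{Handel88} proved that for a
diffeomorphism $g$ equality yields a semiconjugacy homotopic to the identity.

Handel expected some fibers of $\pi$ to be disconnected. Carrasco,
F.~Rodriguez-Hertz, J.~Rodriguez-Hertz and Ures \cite{CHHU} recently proved
that, when $g$ is $C^\infty$, every fiber is \emph{cellular}, meaning that it
is a nested intersection of closed topological disks. Their proof, the only
earlier one we know, rests on ergodic homoclinic classes, a dynamical Sard
lemma, Ledrappier--Young theory, and the uniqueness and product structure of
measures of maximal entropy. We give a direct proof that involves neither
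derivatives nor invariant measures.

\begin{maintheorem}\label{thm:A}
Let $f$ be a pseudo-Anosov map of a closed surface $M$, let $g$ be a
homeomorphism of $M$, and let $\pi$ be a semiconjugacy from $g$ to $f$ that is
homotopic to the identity. If $\htop(g)=\htop(f)$, then every fiber of $\pi$
is cellular.
\end{maintheorem}

Taking $g$ to be $C^\infty$ and $\pi$ to be Handel's map gives
\cite[Theorem~A]{CHHU}.

\subsection{The lift of the measure of maximal entropy}
Write $\MME$ for the measure of maximal entropy of $f$. The next statement
contains \cite[Theorem~B]{CHHU}, which is the case $r=\infty$.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, with $\htop(g)=\htop(f)$, suppose that
$g$ is a $C^r$ diffeomorphism, $r>1$. Then exactly one $g$-invariant
probability $\mu$ satisfies $\pi_*\mu=\MME$. It has maximal entropy, it is
hyperbolic and Bernoulli, and $\pi\colon(M,\mu,g)\to(M,\MME,f)$ is a metric
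isomorphism.
\end{maintheorem}

\subsection{Outline of the proof}
In \cite{CHHU} the topological theorem is derived from the measurable one. We
go in the opposite direction. Let $\lambda$ be the dilatation of $f$, and
picture unstable leaves as horizontal.

\begin{enumerate}
\item Two points of a fiber can be joined by a path whose image stays as close
as we like to a stable leaf. If the fiber is disconnected, this gives a box
whose preimage falls into two separate pieces, each crossed by a path from
bottom to top. See Section~\ref{sec:split}.

\item Consider a path whose image runs horizontally for a large fixed length
$T$. It must pass through both pieces, so it covers some interval of a fixed
length $\delta$ twice. Its $m$-th iterate therefore contains about
$\lambda^m(T+\delta)/T$ paths of the same kind. Repeating the count gives
$\htop(g)>\log\lambda$, and Theorem~\ref{thm:A} follows. See
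Section~\ref{sec:cellular}.

\item Outside countably many stable sets of $f$, a connected fiber cannot
branch off a stable curve of $g$. The same holds for unstable curves. At a
typical point the two curves are transverse, so the fiber is a point. This
gives Theorem~\ref{thm:B}. See Section~\ref{sec:iso}.
\end{enumerate}

\subsection{Relation with earlier arguments on folds}
The model for Theorem~\ref{thm:A} is one-dimensional. Boyland \cite{Boyland}
proved that a degree two circle map has entropy greater than $\log2$ as soon
as its semiconjugacy to angle doubling has a disconnected fiber. On surfaces,
the idea that equality of entropies forbids folds comes from \cite{CHHU},
where folds of Pesin manifolds are excluded by means of conditional measures.
Here the folds lie on arbitrary paths, and we count them as one counts the
branches of a horseshoe.

Our crossing lemma (Lemma~\ref{lem:cross}) is a version of the
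intersection-number argument in \cite[Section~3.3]{CHHU}, and we include its
proof. Pulling a bounded set back to squeeze it against a leaf is the usual
mechanism of global shadowing \cite{Handel85,Fathi}.

\subsection{Relation with monotone factors}
Garc\'ia-Sassi and Tal \cite{GT} construct a factor with cellular fibers for
every homeomorphism in a pseudo-Anosov class. To identify that factor with $f$
when the entropies agree, they invoke \cite{CHHU} and hence assume $C^\infty$
regularity.

Step~(3) has a direct predecessor. Crovisier, Garc\'ia-Sassi, Lima and Tal
\cite[Theorem~3.1]{CGLT} proved that a semiconjugacy with connected fibers,
defined on a $C^{1+\alpha}$ surface diffeomorphism, has trivial fibers almost
everywhere for each ergodic hyperbolic measure with non-atomic image.
Proposition~\ref{prop:trivial} is a case of their result. They trap fibers in
quadrilaterals bounded by invariant manifolds of a periodic saddle. We use
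instead a countability argument in the spirit of Moore's triod theorem
\cite{Moore}, which needs no periodic orbits or Pesin blocks.

\section{Preliminaries}

Throughout, $M$ is connected but not necessarily orientable, and linear Anosov
maps of the torus count as pseudo-Anosov. The universal cover $\tM$ is a
plane.

\subsection{Pseudo-Anosov maps}
The measured foliations of $f$ define a singular flat metric on $M$. We write
$d$ for its distance, both on $M$ and on $\tM$. Away from the singularities
there are flat coordinates $(u,s)$, unique up to translations and changes of
sign, in which unstable leaves are horizontal and stable leaves are vertical.
A lift $\tf$ of $f$ multiplies horizontal lengths by $\lambda>1$ and vertical
lengths by $\lambda^{-1}$.

For $x,y\in\tM$, let $d_u(x,y)$ and $d_s(x,y)$ be the infima of $\int|du|$ and
$\int|ds|$ over paths from $x$ to $y$. These pseudo-distances are at most $d$,
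and $d_u(\tf x,\tf y)=\lambda\,d_u(x,y)$. We use three classical facts; see
\cite[Expos\'es 5, 9 and 10]{FLP} and \cite{Handel85,Fathi}.

\begin{enumerate}
\item[(F1)] Along an unstable leaf of $\tM$, $d_u$ is arc length and $d_s$
vanishes. The symmetric statement holds for stable leaves. In particular, a
nonsingular leaf is a properly embedded line.
\item[(F2)] Given a nondegenerate stable segment $S\subset\tM$, there is $T_0$
such that every nonsingular unstable segment of length $T_0$ meets a deck
translate of $S$. This is the density of half-leaves in $M$, made uniform by
compactness.
\item[(F3)] $\htop(f)=\log\lambda$, and $(f,\MME)$ is Bernoulli.
\end{enumerate}

A \emph{box} is a subset of $\tM$ without singularities that flat coordinates
identify with a nondegenerate rectangle $[a,a']\times[c,c']$. Deck
transformations and $\tf^{\pm1}$ take boxes to boxes. By (F1), inside a box
$d_u$ and $d_s$ are the absolute differences of the coordinates.

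\subsection{The lifted semiconjugacy}
From now on $g$ is a homeomorphism and $\pi$ is a semiconjugacy from $g$ to
$f$, homotopic to the identity. Equality of entropies is not assumed until
Section~\ref{sec:proofA}.

Lift the homotopy to maps $\tp_t\colon\tM\to\tM$, $0\le t\le1$, with
$\tp_0=\mathrm{Id}$, and put $\tp=\tp_1$. These maps commute with deck
transformations, so there is $K>0$ with
\begin{equation}\label{eq:K}
d(\tp_t(z),\tp(z))\le K\qquad\text{for all }z\in\tM,\ t\in[0,1].
\end{equation}
The map $\tp$ is onto, uniformly continuous and proper. It is therefore
closed, and every neighborhood of a fiber $\tp^{-1}(x)$ contains the preimage
of a neighborhood of $x$. Fix a lift $\tg$ of $g$, and choose $\tf$ so that
$\tp\tg=\tf\tp$.

We compute entropy upstairs. Points are \emph{$(n,\kappa)$-separated} for a
map $G$ if any two of them are at distance at least $\kappa$ after applying
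some $G^j$, $0\le j<n$. Bowen's entropy is unchanged by a locally isometric
covering \cite[Theorem~8.12]{Walters}, which gives the following.

\begin{enumerate}
\item[(E)] Suppose that $\kappa>0$ and that a compact subset of $\tM$
contains, for every $n$, a set of $N^n$ points that are $(n,\kappa)$-separated
for $\tg^m$. Then $m\,\htop(g)\ge\log N$.
\end{enumerate}

\subsection{Paths that traverse a box}
\begin{definition}
A path $\gamma$ in $\tM$ \emph{traverses} a box $B$ \emph{horizontally} if
$\tp\circ\gamma$ stays in $B$ and joins its two vertical sides. Vertical
traversal is defined in the same way.
\end{definition}

Note that the condition is on $\tp\circ\gamma$, not on $\gamma$. If $\gamma$
traverses $B=[a,a']\times[c,c']$ horizontally, then $\tg^n\gamma$ traverses
$\tf^nB$ horizontally. Also, for every interval $I\subset[a,a']$, some subpath
of $\gamma$ traverses $I\times[c,c']$ horizontally.

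\begin{lemma}[Crossing]\label{lem:cross}
Let $H=[-a,a']\times[c,c']$ and $V=[-e,e]\times[-b,b]$ be boxes that share the
rectangle $[-e,e]\times[c,c']$, with the same coordinates on it. Suppose that
$a,a'>e+2K$ and $|c|,|c'|<b-2K$. If $\gamma$ traverses $H$ horizontally and
$\beta$ traverses $V$ vertically, then $\gamma$ meets $\beta$.
\end{lemma}

\begin{proof}
Take $y=(u,s)\in H$ and $y'=(u',s')\in V$. Comparing both with the common
point $(u',s)$ gives $d_u(y,y')=|u-u'|$ and $d_s(y,y')=|s-s'|$. So $H\cap V$
is exactly the shared rectangle, the vertical sides of $H$ are more than $2K$
away from $V$, and the horizontal sides of $V$ are more than $2K$ away from
$H$.

Deform $(\gamma,\beta)$ to $(\tp\gamma,\tp\beta)$ through the pairs
$(\tp_t\gamma,\tp_t\beta)$. Then deform linearly, inside $H$ and $V$, to the
horizontal midline of $H$ and the vertical midline of $V$, keeping the
endpoints on their sides. By \eqref{eq:K} and the previous paragraph, an
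endpoint of one path never lies on the other path. Hence the mod~$2$
intersection number is constant during the deformation. The midlines cross
exactly once, so this number is $1$, and $\gamma$ and $\beta$ cannot be
disjoint.
\end{proof}

\section{A disconnected fiber splits a box}\label{sec:split}

\begin{definition}
A box $V=[-2\delta,2\delta]\times[-b,b]$ is \emph{split} if $\tp^{-1}(V)$ is
the union of two disjoint compact sets $A_1,A_2$, and each $A_i$ contains a
path $\beta_i$ that traverses the middle half $[-\delta,\delta]\times[-b,b]$
vertically.
\end{definition}

\begin{proposition}\label{prop:split}
If $x\in\tM$ is nonsingular and $\tp^{-1}(x)$ is disconnected, then there is a
split box.
\end{proposition}

\begin{proof}
Cover the fiber by two disjoint open sets that both meet it. If the box
$R=[-2r,2r]^2$ centered at $x$ is small enough, its preimage lies in their
union. Thus $\tp^{-1}(R)=A_1\sqcup A_2$ with $A_i$ compact, and there are
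points $p_i\in A_i$ with $\tp(p_i)=x$. Avoiding countably many values of $r$,
we may assume that the unstable leaves through $(0,\pm r)$ are nonsingular.

Choose $n$ with $2K\lambda^{-n}\le r$. By \eqref{eq:K}, the points $\tg^np_1$
and $\tg^np_2$ lie in the closed ball of radius $K$ about $\tf^nx$. Join them
by a path in this ball. The $\tp$-image of the path stays within $2K$ of
$\tf^nx$. Applying $\tg^{-n}$, we obtain a path $\sigma$ from $p_1$ to $p_2$
such that $c=\tp\circ\sigma$ satisfies
\begin{equation}\label{eq:thin}
d_u(c(t),x)\le r\qquad\text{for all }t.
\end{equation}
In particular $|u|\le r$ whenever $c$ is in $R$.

Put $R_0=[-2r,2r]\times[-r,r]$. Let $t_1$ be the last time at which $\sigma$
is in $A_1\cap\tp^{-1}(R_0)$, and let $t_2$ be the first later time at which
it is in $A_2\cap\tp^{-1}(R_0)$. Then $c$ avoids $R_0$ during $(t_1,t_2)$, and
$c(t_1)$ is on a horizontal side of $R_0$. Changing the sign of $s$ if needed,
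we assume that it is the top side.

Let $L$ be the unstable leaf containing this side. By (F1), $L$ cuts $\tM$
into two half-planes, one containing $R\cap\{s>r\}$ and the other containing
$R\cap\{s<r\}$. By (F1) and \eqref{eq:thin}, $c$ can meet $L$ only in
$[-r,r]\times\{r\}\subset R_0$. So $c$ stays in the first half-plane during
$(t_1,t_2)$. It follows that
\[
c([t_1,t_2])\cap R\subset[-r,r]\times[r,2r],
\]
and that $c(t_2)$ is also on the top side of $R_0$.

The connected set $\sigma([t_1,t_2])$ meets both $A_1$ and $A_2$, so $c$
leaves $R$ during $[t_1,t_2]$. It can leave and return only through the top
side of $R$. Let $\beta_1$ be the part of $\sigma|_{[t_1,t_2]}$ up to the
first visit of $c$ to that side, and let $\beta_2$ be the part from the last
visit on. Both paths traverse $[-r,r]\times[r,2r]$ vertically, and
$\beta_i\subset A_i$ by connectedness. Hence the box $[-2r,2r]\times[r,2r]$ is
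split.
\end{proof}

\section{Cellularity of the fibers}\label{sec:cellular}

\subsection{A split box creates entropy}

\begin{proposition}\label{prop:entropy}
If there is a split box, then $\htop(g)>\log\lambda$.
\end{proposition}

The image of a split box under $\tf^{-1}$ is split and is $\lambda$ times
taller. So we may fix a split box $V=[-2\delta,2\delta]\times[-b,b]$ with
$b>2K+2$, together with its sets $A_i$ and paths $\beta_i$. Let $T_0$ be given
by (F2) for the segment $S=\{0\}\times[-1,1]\subset V$, and put
\[
T=T_0+2(2\delta+2K+1),\qquad \rho=d(A_1,A_2)>0.
\]
A \emph{strand} is a path that traverses horizontally a box of width $T$ and
height at most $1$.

\begin{lemma}[Every strand folds]\label{lem:fold}
Let $\gamma$ be a strand, with box $H=[0,T]\times[c,c']$. There are an
interval $J\subset[0,T]$ of length $\delta$ and two subpaths
$\gamma^1,\gamma^2$ of $\gamma$, at distance at least $\rho$ from each other,
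that both traverse $J\times[c,c']$ horizontally.
\end{lemma}

\begin{proof}
The statement is invariant under deck transformations. By (F2) we may
therefore assume that the central segment of length $T_0$ in the bottom side
of $H$ meets $S$. Give $H$ the flat coordinates that agree with those of $V$
at the meeting point. Then $H=[-a,a']\times[c,c']$ with $a,a'>2\delta+2K$ and
$[c,c']\subset[-2,2]$, so Lemma~\ref{lem:cross} applies to $H$ and $V$.

Some subpath of $\gamma$ traverses $[-2\delta,2\delta]\times[c,c']$
horizontally. It is connected and lies in $\tp^{-1}(V)$, so it lies in one of
the $A_i$, say $A_1$. By Lemma~\ref{lem:cross}, $\gamma$ also meets $\beta_2$.
The meeting point is in $A_2$, and its image has $|u|\le\delta$. Follow
$\gamma$ from this point until its image first reaches $|u|=2\delta$. This
second subpath lies in $\tp^{-1}(V)$, hence in $A_2$, and its $u$-coordinate
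covers $[\delta,2\delta]$ or $[-2\delta,-\delta]$. Take $J$ to be that
interval, and shorten the two subpaths accordingly.
\end{proof}

\begin{lemma}[Strands multiply]\label{lem:multiply}
There are integers $m\ge1$ and $N>\lambda^m$, and a constant $\kappa>0$, such
that every strand has $N$ subpaths, pairwise at distance at least $\kappa$,
whose images under $\tg^m$ are strands.
\end{lemma}

\begin{proof}
Put $\ell=T+\delta/2$. Since $T+\delta>\ell$, we can fix $m$ so large that
\[
N:=\left\lceil\lambda^m\,\frac{T+\delta}{\ell}\right\rceil-4>\lambda^m.
\]
Consider the intervals $I_j=\lambda^{-m}[j\ell,\,j\ell+T]$, $j\in\mathbb Z$.
They are separated by gaps of length $\lambda^{-m}\delta/2$, and an interval
of length $a$ contains at least $\lambda^ma/\ell-2$ of them.

Let $\gamma$, $H$, $J$, $\gamma^1$, $\gamma^2$ be as in Lemma~\ref{lem:fold}.
For each $I_j\subset J$, choose a subpath of $\gamma^1$ and a subpath of
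$\gamma^2$ that traverse $I_j\times[c,c']$ horizontally. For each remaining
$I_j\subset[0,T]$, choose one such subpath of $\gamma$. The number of chosen
paths is at least
\[
(\lambda^mT/\ell-2)+(\lambda^m\delta/\ell-2),
\]
hence at least $N$. The map $\tg^m$ turns each of them into a strand.

Two chosen paths over the same $I_j$ are at least $\rho$ apart. Two paths over
different intervals have $\tp$-images at least $\lambda^{-m}\delta/2$ apart.
Since $\tp$ is uniformly continuous, in both cases the distance between the
paths is at least some $\kappa>0$ that does not depend on $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
First, a strand exists. The preimage of the interior of a box is an open set,
with countably many components, and it maps onto that interior. So $u\circ\tp$
is nonconstant on some component. Hence some path traverses some box
horizontally, and a high iterate of this path contains a strand $\gamma$.

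Apply Lemma~\ref{lem:multiply} to $\gamma$, then to the $N$ resulting strands,
and so on. After $n$ steps we have subpaths $\gamma_w$ of $\gamma$, indexed by
the words $w\in\{1,\dots,N\}^n$. If $w$ and $w'$ first differ in position
$j+1$, then $\tg^{jm}\gamma_w$ and $\tg^{jm}\gamma_{w'}$ are at least $\kappa$
apart. One point from each $\gamma_w$ gives $N^n$ points of $\gamma$ that are
$(n,\kappa)$-separated for $\tg^m$. By (E),
$\htop(g)\ge\frac1m\log N>\log\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
Assume that $\htop(g)=\htop(f)=\log\lambda$. By Propositions~\ref{prop:split}
and~\ref{prop:entropy}, the fibers of $\tp$ over nonsingular points are
connected. We use the following remark twice.

\begin{enumerate}
\item[$(*)$] If $C\subset\tM$ is connected and all fibers over $C$ are
connected, then $\tp^{-1}(C)$ is connected.
\end{enumerate}

Indeed, a partition of $\tp^{-1}(C)$ into two relatively closed sets cuts no
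fiber. As $\tp$ is closed and onto, it descends to such a partition of $C$.

Let $x$ be a singularity, and suppose that $\tp^{-1}(x)$ is covered by
disjoint open sets $O_1,O_2$ that both meet it. Take an open disk $D\ni x$
with no other singularity and with $\tp^{-1}(D)\subset O_1\cup O_2$. By $(*)$,
the set $\tp^{-1}(D\setminus\{x\})$ lies in one of the two, say $O_1$. Then
\[
\tp^{-1}(D)\cap O_2=\tp^{-1}(x)\setminus O_1
\]
is nonempty, open and compact, which is impossible in the plane. So every
fiber of $\tp$ is connected.

Now let $x\in\tM$ be arbitrary and put $F=\tp^{-1}(x)$. By $(*)$, the set
$\tM\setminus F=\tp^{-1}(\tM\setminus\{x\})$ is connected. A plane continuum
with connected complement is cellular: its complement in the sphere is an open
disk, which one exhausts by closed disks before applying the Schoenflies
theorem. So $F$ is a nested intersection of closed disks $D_n$.

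Finally, take an open disk $D\ni x$ that is disjoint from its nontrivial deck
translates. Since $\tp$ commutes with deck transformations, the covering map
is injective on $\tp^{-1}(D)$, and it sends $F$ onto the fiber of $\pi$ over
the projection of $x$. The disks $D_n$ eventually lie in $\tp^{-1}(D)$, so
their projections show that this fiber is cellular. \qed

\section{\texorpdfstring{$\pi$}{pi} is an isomorphism}\label{sec:iso}

In this section we work on $M$, under the hypotheses of Theorem~\ref{thm:B}.
The \emph{stable sets} of $f$ are the classes of the equivalence relation
$d(f^nx,f^ny)\to0$ as $n\to+\infty$. The \emph{unstable sets} are the stable
sets of $f^{-1}$. We need two results of smooth ergodic theory, for an ergodic
$g$-invariant probability $\mu$.

\begin{enumerate}
\item[(R)] If $h_\mu(g)>0$, then $\mu$ is \emph{hyperbolic}: it has one
positive and one negative Lyapunov exponent. This is Ruelle's inequality
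\cite{Ruelle} for $g$ and $g^{-1}$.
\item[(P)] If $\mu$ is hyperbolic, then $\mu$-almost every $z$ is an interior
point of two embedded $C^1$ arcs $\alpha^s,\alpha^u$, transverse at $z$, whose
points are respectively forward and backward asymptotic to $z$. This is the
stable manifold theorem \cite{Pesin,FHY}.
\end{enumerate}

\subsection{Fibers do not branch off stable curves}

\begin{lemma}\label{lem:branch}
There is a countable family $\mathcal E$ of stable sets with the following
property. Let $z$ be an interior point of an embedded $C^1$ arc $\alpha$, and
suppose that $\pi(\alpha)$ lies in a stable set not belonging to $\mathcal E$.
Then every sufficiently small connected set $C$ with
$z\in C\subset\pi^{-1}(\pi(z))$ is contained in $\alpha$. The same holds for
unstable sets.
\end{lemma}

\begin{proof}
Take a finite smooth atlas, containing each chart with both orders of its
coordinates. Let $Q=I\times J$ be a closed rectangle with rational corners in
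one of the charts. Let $\cG_Q$ be the set of continuous functions
$\phi\colon I\to J$ whose graph is mapped by $\pi$ into a single stable set,
denoted $W(\phi)$. If $W(\phi)\ne W(\psi)$, the two graphs are disjoint, so
$\phi<\psi$ or $\psi<\phi$.

Call $\phi\in\cG_Q$ \emph{$\eps$-isolated from above} if no $\psi\in\cG_Q$
with $W(\psi)\ne W(\phi)$ satisfies $\phi<\psi<\phi+\eps$. Two such functions
with different stable sets are at uniform distance at least $\eps$, because
one lies above the other. The space $C(I)$ is separable, so these functions
account for only countably many stable sets. The same is true of functions
$\eps$-isolated from below. Let $\mathcal E$ consist of all the stable sets
that arise in this way, for all $Q$ and all $\eps=1/k$.

Given $\alpha$ and $z$, choose $Q$ with $z$ in its interior such that a subarc
of $\alpha$ through $z$ is the graph of some $\phi\in\cG_Q$. Since
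$W(\phi)\notin\mathcal E$, for each $k$ there are $\psi_\pm\in\cG_Q$ with
$W(\psi_\pm)\ne W(\phi)$ and
\[
\phi-1/k<\psi_-<\phi<\psi_+<\phi+1/k.
\]
The fiber of $z$ misses the graphs of $\psi_\pm$. So if $C\subset Q$, then $C$
lies between them. Letting $k\to\infty$ shows that $C$ lies in the graph of
$\phi$.
\end{proof}

\subsection{Almost every fiber is a point}

\begin{proposition}\label{prop:trivial}
Let $\nu$ be an ergodic $f$-invariant probability with $h_\nu(f)>0$. Then
$\nu$ has an ergodic hyperbolic lift $\mu$, and $\pi^{-1}(x)$ is a single
point for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
Choose any probability that projects to $\nu$, and take a limit point of the
averages of its images under $g$. This limit is invariant and projects to
$\nu$. As $\nu$ is ergodic, so does some ergodic component $\mu$ of it. We
have $h_\mu(g)\ge h_\nu(f)>0$, so $\mu$ is hyperbolic by (R).

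Every stable set $W$ is $\nu$-null. Indeed, $\nu\times\nu$-almost every pair
is recurrent for $f\times f$, and a recurrent pair in $W\times W$ lies on the
diagonal. The diagonal is null because $\nu$ has no atoms, so $\nu(W)^2=0$.
Unstable sets are null for the same reason.

Consequently, $\mu$-almost every $z$ has arcs $\alpha^s,\alpha^u$ as in (P),
and has $\pi(z)$ outside the countably many stable and unstable sets excluded
in Lemma~\ref{lem:branch}. Fix such a $z$. By uniform continuity of $\pi$, the
sets $\pi(\alpha^s)$ and $\pi(\alpha^u)$ lie in the stable and the unstable
set of $\pi(z)$, respectively.

By Theorem~\ref{thm:A}, the fiber of $z$ is a continuum. If it were not a
point, it would contain arbitrarily small nondegenerate continua through $z$
\cite[Corollary~5.5]{Nadler}. By Lemma~\ref{lem:branch}, the small ones would
lie in $\alpha^s\cap\alpha^u$. But $z$ is isolated in this intersection, by
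transversality. So the fiber of $z$ is $\{z\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $Z$ be the set of points whose fiber is a single point. It is
$f$-invariant, and it is Borel because the diameter of the fiber is upper
semicontinuous. The map $\pi\colon\pi^{-1}(Z)\to Z$ is a closed continuous
bijection, hence a homeomorphism, and it conjugates $g$ to $f$ on these sets.

Proposition~\ref{prop:trivial}, applied to $\MME$, gives a hyperbolic lift
$\mu$ and shows that $\MME(Z)=1$. Every lift of $\MME$ is therefore carried by
$\pi^{-1}(Z)$, and equals the image of $\MME$ under the inverse homeomorphism.
So $\mu$ is the only lift, and $\pi$ is a metric isomorphism. By (F3), $\mu$
is Bernoulli and $h_\mu(g)=\htop(f)=\htop(g)$. \qed

\begin{remark}
The same argument shows that every ergodic $f$-invariant probability of
positive entropy has a unique lift, and that $\pi$ is a metric isomorphism for
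that lift.
\end{remark}

\begin{thebibliography}{CHHU26}

\bibitem[Boy06]{Boyland} P.~Boyland, \emph{Semiconjugacies to angle-doubling},
Proc. Amer. Math. Soc. \textbf{134} (2006), 1299--1307.

\bibitem[CHHU26]{CHHU} P.~D. Carrasco, F.~Rodriguez-Hertz, J.~Rodriguez-Hertz
and R.~Ures, \emph{Entropy and semiconjugacy on surfaces}, arXiv:2609.03390.

\bibitem[CGLT26]{CGLT} S.~Crovisier, A.~Garc\'ia-Sassi, Y.~Lima and F.~Tal,
\emph{Measures of maximal entropy for monotone factors of smooth surface
diffeomorphisms}, arXiv:2611.07236.

\bibitem[Fat90]{Fathi} A.~Fathi, \emph{Homotopical stability of pseudo-Anosov
diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 287--294.

\bibitem[FHY83]{FHY} A.~Fathi, M.~Herman and J.-C. Yoccoz, \emph{A proof of
Pesin's stable manifold theorem}, Geometric Dynamics, Lecture Notes in Math.
1007, Springer, 1983, 177--215.

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux
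de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Fra70]{Franks} J.~Franks, \emph{Anosov diffeomorphisms}, Global
Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[GT26]{GT} A.~Garc\'ia-Sassi and F.~Tal, \emph{Essential factors for
surface homeomorphisms}, arXiv:2610.16743.

\bibitem[Han85]{Handel85} M.~Handel, \emph{Global shadowing of pseudo-Anosov
homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 373--377.

\bibitem[Han88]{Handel88} M.~Handel, \emph{Entropy and semi-conjugacy in
dimension two}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 585--596.

\bibitem[Moo28]{Moore} R.~L. Moore, \emph{Concerning triods in the plane and
the junction points of plane continua}, Proc. Nat. Acad. Sci. USA \textbf{14}
(1928), 85--88.

\bibitem[Nad92]{Nadler} S.~B. Nadler, Jr., \emph{Continuum Theory: An
Introduction}, Marcel Dekker, 1992.

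\bibitem[Pes76]{Pesin} Ya.~B. Pesin, \emph{Families of invariant manifolds
corresponding to nonzero characteristic exponents}, Math. USSR-Izv.
\textbf{10} (1976), 1261--1305.

\bibitem[Rue78]{Ruelle} D.~Ruelle, \emph{An inequality for the entropy of
differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem[Wal82]{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory},
Graduate Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
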